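\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A dichotomy of Baras--Goldstein type]{On a dichotomy of Baras--Goldstein type for higher-order parabolic equations with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular potentials, Hardy--Rellich inequality, regular approximations, complete blow-up, generic domains}

\begin{abstract}
Consider the Dirichlet problem for
$$u_t=-(-\Delta)^m u+c|x|^{-2m}u$$
in a smooth bounded domain containing the origin, with $c$ above the Hardy--Rellich constant. Let $u_\e$ be the solution with the potential $c/(\e^{2m}+|x|^{2m})$. Galaktionov and Kamotski proved that $u_\e$ diverges as $\e\to0$ under a non-orthogonality hypothesis on the data. For $m\ge2$ they left this hypothesis open even for constants.

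We remove the hypothesis. For arbitrary $L^2$ data, either $u_\e$ stays bounded, or it grows on every set of positive measure like $\exp(\La t/\e^{2m})$, apart from a thin set of values of $\e$. Here $\La$ is a positive eigenvalue of a limit operator. Data with a nonzero value at the origin always blow up, at the maximal rate. In a ball we find all the data that stay bounded. In a generic domain, every nonzero datum blows up.
\end{abstract}

\maketitle

\section{Introduction: Baras--Goldstein blow-up without positivity}

Let $m\ge1$ and $N>2m$, and let $\Om\subset\ren$ be a smooth bounded connected domain with $0\in\Om$. We are concerned with the problem
\begin{equation}\label{sing}
u_t=-(-\Delta)^m u+\frac{c}{|x|^{2m}}\,u,\qquad
u=\dots=\pa_\nu^{m-1}u=0\ \text{ on }\pa\Om,\qquad u(0)=u_0,
\end{equation}
with real data. Put
\begin{equation}\label{hl}
h_\ell=\prod_{k=0}^{m-1}\Big(\ell+\frac N2-m+2k\Big)^2,\qquad \ell=0,1,\dots
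\end{equation}
Then $c_{\rm H}=h_0$ is the best constant in the Hardy--Rellich inequality \cite{Ya}. For $c>c_{\rm H}$ the elliptic operator in \eqref{sing} is not semibounded, and one asks what happens to the solutions $u_\e$ of the regularized problems as $\e\to0$.

\subsection{Earlier nonexistence results}
For $m=1$ and $c>c_{\rm H}$, Baras and Goldstein \cite{BG} showed that the approximations tend to $+\infty$ everywhere whenever $u_0$ is a nonzero nonnegative measure; see also \cite{CM}. A sign condition cannot simply be dropped, because in a ball sufficiently high spherical harmonics do generate solutions \cite{VZ}. Some sign-changing data were treated by Galaktionov \cite{G}.

The closest work to ours is that of Galaktionov and Kamotski \cite{GK}, who allow any $m$. They use the regularization
\begin{equation}\label{reg}
\frac{c}{\e^{2m}+|x|^{2m}}=\frac1{\e^{2m}}\,q\Big(\frac x\e\Big),\qquad q(y)=\frac{c}{1+|y|^{2m}},
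\end{equation}
and relate divergence to the positive eigenvalues $\La_0\ge\La_1\ge\dots$ of the \emph{limit operator} $\BB=-(-\Delta)^m+q$ in $\ren$. Their main result \cite[Theorem 2.1]{GK} gives $\|u_\e(t)\|_{L^2}\ge e^{Ct/\e^{2m}}$ under their Hypothesis (P). This requires that, for some eigenfunction $U_j$, the product of the data with $U_j(x/\e)$ be bounded below by a power of $\e$. They leave two questions open.

\smallskip
(Q1) For $m\ge2$, does some $U_j$ have nonzero mean? This is what (P) asks of continuous data with $u_0(0)>0$; see \cite[\S3.4]{GK}.

(Q2) Is it true that, if $\Om$ has no special symmetry, no nontrivial solution survives the regularization? See \cite[\S3.5]{GK}.

\subsection{Main results}
For the regularization \eqref{reg} with $c>c_{\rm H}$ we prove the following.

\smallskip
(I) \emph{Dichotomy} (Theorem \ref{T1}). For every $\Om$ and every $u_0\in L^2(\Om)$, either $u_\e(t)$ is bounded uniformly in $\e$, or for some $j$
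$$\e^{2m}\log\|u_\e(t)\|_{L^2(\omega)}\to\La_j t$$
for every set $\omega\subset\Om$ of positive measure. The limit is taken outside a thin set of $\e$, which in general cannot be omitted.

(II) \emph{The answer to} (Q1) \emph{is yes.} In fact every radial eigenfunction has nonzero mean (Proposition \ref{P1}). So in every domain, data with $u_0(0)\ne0$ blow up at the rate $\La_0$, with no exceptional $\e$ (Theorem \ref{T2}).

(III) \emph{The ball} (Theorem \ref{T3}). The data that stay bounded are exactly those containing no spherical harmonic of a degree $\ell$ with $h_\ell<c$.

(IV) \emph{The answer to} (Q2) \emph{is yes for generic domains} (Theorem \ref{T4}). For a residual set of domains, every nonzero finite measure blows up. For an open dense set of domains, and for the ball, every nonzero nonnegative finite measure blows up, which is the conclusion of \cite{BG} for equations of any order.

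\smallskip
Parts (I) and (IV), the ball excepted, are proved for a class of potentials $q$ that need be neither radial nor positive. Unlike \cite{GK}, we keep the data independent of $\e$, and we need analyticity of $q$; the truncation $\min\{c|x|^{-2m},n\}$ is not covered. For $m\ge2$ we have not been able to decide whether nonnegative data vanishing at the origin must also blow up in the remaining, nowhere dense, set of domains.

\subsection{Layout of the paper}
Section \ref{S2} proves the dichotomy by continuing spectral projections to complex $\e$, with the dilation technique of Aguilar and Combes \cite{AC}. Section \ref{S3} treats the potential \eqref{reg}, and Section \ref{S4} generic domains. We write $A=(-\Delta)^m$, $B_r=\{|x|<r\}$, and $\|\cdot\|$ for the $L^2$ norm.

\section{General dichotomy theorem}\label{S2}

\subsection{Dichotomy for a general potential}
It is convenient to use the parameter $z=\e^{-2m}$. Put
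$$q_z(x)=z\,q(z^{1/2m}x),\qquad \BB_z=-A+q_z\ \text{ on } H^{2m}(\Om)\cap H^m_0(\Om),\qquad u_\e(t)=e^{t\BB_z}u_0.$$
We impose a condition on the potential only.

\smallskip
\noindent\textbf{Hypothesis (A).} \emph{The function $q:\ren\to\mathbb R$ is real analytic. For some $\theta\in(\frac\pi2,\pi)$ and every $x$, the function $z\mapsto q_z(x)$ extends holomorphically to a fixed open sector containing $\Sigma=\{z\ne0:|\arg z|\le\theta\}$, and in that sector}
\begin{equation}\label{A}
|q_z(x)|\le \frac{C|z|}{1+|z||x|^{2m}}.
\end{equation}

For \eqref{reg} we have $q_z=cz/(1+z|x|^{2m})$, and (A) holds with every $\theta<\pi$. In general, the limit operator $\BB=-A+q$ in $L^2(\ren)$ has essential spectrum $(-\infty,0]$. We list its positive eigenvalues as $\La_0\ge\La_1\ge\dots$, with multiplicity, and complete the list by zeros if it is finite. Call $E\subset(0,\infty)$ \emph{thin} if $|E\cap(0,\delta)|=O(\delta^p)$ as $\delta\to0$, for every $p$.

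\begin{theorem}\label{T1}
Assume {\rm (A)}. To every $u_0\in L^2(\Om)$ there corresponds a number $\La=\La(u_0)\in\{0,\La_0,\La_1,\dots\}$ with the following properties.

{\rm (i)} For all $\e,t>0$,
$$\|u_\e(t)\|\le e^{(\La\e^{-2m}+K)t}\|u_0\|,$$
where $K$ depends only on $m,N,q$ and a lower bound for $\operatorname{dist}(0,\pa\Om)$.

{\rm (ii)} Let $\La>0$, let $\omega\subset\Om$ have positive measure, and let $\frac{\pi}{2\theta}<\kappa<1$. There is a thin set $E$ such that, for every $t>0$,
\begin{equation}\label{rate}
\log\|u_\e(t)\|_{L^2(\omega)}=\frac{\La t}{\e^{2m}}+O(\e^{-2m\kappa})\qquad(\e\to0,\ \e\notin E).
\end{equation}
Moreover, for every $t>0$, $\limsup_{\e\to0}|u_\e(x,t)|=\infty$ for a.e.\ $x\in\Om$.
\end{theorem}

We call $u_0$ \emph{stable} if $\La(u_0)=0$. Otherwise we say that it \emph{blows up}.

\subsection{Proof of Theorem \ref{T1}}
The operators $\BB_z$, $z>0$, form a self-adjoint holomorphic family with fixed domain and compact resolvent. By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, there are eigenpairs $\la_k(z),\psi_k(z)$, real analytic in $z\in(0,\infty)$, such that $\{\psi_k(z)\}$ is an orthonormal basis for each $z$. We call them \emph{branches}. They may cross, and they are not ordered. Three lemmas, proved below, are needed.

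\begin{lemma}\label{L1}
With $K$ as in Theorem \ref{T1}, each branch is of one of two kinds:

{\rm (a)} \emph{stable}: $\la_k(z)\le K$ for all $z>0$, in which case we put $\La^{(k)}=0$;

{\rm (b)} \emph{unstable}: there is $\La^{(k)}>0$ such that $\la_k(z)\le\La^{(k)}z+K$ for all $z>0$, and $\la_k(z)\ge\La^{(k)}z-K$ for large $z$.

The positive numbers $\La^{(k)}$ are exactly the positive eigenvalues of $\BB$, with multiplicity.
\end{lemma}

\begin{lemma}\label{L2}
Let $\La>0$ be an eigenvalue of $\BB$. For $z\in\Sigma$ with $|z|$ large there are Riesz projections $P(z)$ of $\BB_z$, holomorphic in $z$, with $\|P(z)\|\le C$ and $\|\BB_zP(z)\|\le C|z|$. For real $z$, $P(z)$ is the orthogonal projection onto $\operatorname{span}\{\psi_k(z):\La^{(k)}=\La\}$.
\end{lemma}

\begin{lemma}\label{L3}
Let $G\not\equiv0$ be bounded and holomorphic for $|\arg z|<\theta$, $|z|>z_0$, and let $\kappa>\frac\pi{2\theta}$. Then $|G(z)|\ge e^{-z^\kappa}$ for $z=\e^{-2m}$ and all small $\e$ outside a thin set.
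\end{lemma}

We have
\begin{equation}\label{exp}
u_\e(t)=\sum_k a_k(z)e^{\la_k(z)t}\psi_k(z),\qquad a_k(z)=\langle u_0,\psi_k(z)\rangle,
\end{equation}
and each $a_k$ is real analytic. Define $\La(0)=0$ and otherwise
\begin{equation}\label{def}
\La(u_0)=\max\{\La^{(k)}:\ a_k\not\equiv0\}.
\end{equation}
The maximum exists because the $\La_j$ accumulate only at $0$. Part (i) follows from \eqref{exp} and Lemma \ref{L1}.

Let $\La=\La(u_0)>0$, and take $P(z)$ from Lemma \ref{L2}. Its rank is finite and constant. Consider
$$F(z)=\int_\Om\big(P(z)u_0\big)^2dx,\qquad D(z)=\det\big(P(z)\mathbf 1_\omega|_{\operatorname{Ran}P(z)}\big).$$
Both functions are bounded and holomorphic; for $D$, note that it is a polynomial in the traces of the powers of $P\mathbf 1_\omega P$. For real $z$,
$$F(z)=\|P(z)u_0\|^2=\sum_{\La^{(k)}=\La}|a_k(z)|^2,$$
so $F\not\equiv0$ by \eqref{def}.

Also for real $z$, the elements of $\operatorname{Ran}P(z)$ are real analytic in $\Om$, so a nonzero one cannot vanish on $\omega$. Thus the eigenvalues of $P\mathbf 1_\omega P$ on $\operatorname{Ran}P$ lie in $(0,1]$. Hence $D(z)>0$, and the least of these eigenvalues is at least $D(z)$:
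$$\|f\|^2_{L^2(\omega)}\ge D(z)\|f\|^2\qquad\text{for } f\in\operatorname{Ran}P(z).$$

Apply this to $f=P(z)u_\e(t)$. The remaining terms of \eqref{exp} have $\La^{(k)}\le\La'$ for some $\La'\in[0,\La)$. Therefore, for large $z$,
\begin{equation}\label{low}
\|u_\e(t)\|_{L^2(\omega)}\ge \big(F(z)D(z)\big)^{1/2}e^{(\La z-K)t}-e^{(\La'z+K)t}\|u_0\|.
\end{equation}
Lemma \ref{L3} for $G=FD$, together with (i), gives \eqref{rate}.

If the last assertion of (ii) failed, there would be a set $\omega$ of positive measure and an $n$ with $|u_\e(x,t)|\le n$ on $\omega$ for all $\e<1/n$. This contradicts \eqref{rate}. \qed

\smallskip
By (i) and (ii), $\La(u_0)$ does not depend on the choice of the branches.

\subsection{Measures as initial data}\label{meas}
Let $u_0$ be a finite real measure on $\Om$. Put $a_k=\int\overline{\psi_k}\,du_0$, and define $u_\e$ and $\La(u_0)$ by \eqref{exp} and \eqref{def}. \emph{Then part {\rm (ii)} of Theorem \ref{T1} remains true.}

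Indeed, $\|q_z\|_\infty\le C|z|$ and $\|\BB_zP(z)\|\le C|z|$. Finitely many applications of the $L^p$ estimates for $A$ and of Sobolev's embedding therefore give an exponent $\gamma$ such that, for large $|z|$,
$$\|P(z)\|_{L^2\to C(\overline\Om)}\le C|z|^\gamma,\qquad \|\psi_k(z)\|_\infty\le C(z+|\la_k(z)|)^\gamma,$$
the second bound being for real $z$. By duality, $P(z)u_0$ is a holomorphic $L^2$-valued function of norm $O(|z|^\gamma)$. So Lemma \ref{L3} applies to $z^{-2\gamma}FD$.

The ordered eigenvalues of $\BB_z$ and of $-A$ differ by at most $Cz$. By Weyl's law, $\sum_k|a_k|^2e^{2\la_k/z}$ is thus bounded by a power of $z$. Consequently, for $t\ge1/z$, both (i) and \eqref{low} hold with $\|u_0\|$ replaced by a power of $z$, and the proof ends as before.

\subsection{Proof of Lemma \ref{L1}}
We first show that each branch satisfies
\begin{equation}\label{vir}
|z\la'(z)-\la(z)|\le K\qquad\text{whenever }\la(z)\ge0.
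\end{equation}
Fix $\rho$ with $B_{4\rho}\subset\Om$. We have $z\pa_zq_z=q_z+\frac1{2m}x\cdot\nabla q_z$. By \eqref{A} and Cauchy's estimate, $q_z$ and $x\cdot\nabla q_z$ are bounded outside $B_\rho$, uniformly in $z>0$. Since $\la'=\langle(\pa_zq_z)\psi,\psi\rangle$,
\begin{equation}\label{HF}
z\la'-\la=\langle A\psi,\psi\rangle+\frac1{2m}\int_\Om (x\cdot\nabla q_z)|\psi|^2 .
\end{equation}

Take $\chi\in C_0^\infty(B_{3\rho})$ equal to $1$ on $B_{2\rho}$, and put $T=\chi\,x\cdot\nabla$. As $\psi$ is an eigenfunction,
$$0=\langle[A-q_z,T]\psi,\psi\rangle=\langle[A,T]\psi,\psi\rangle+\int_\Om\chi\,(x\cdot\nabla q_z)|\psi|^2.$$
The operator $[A,T]-2mA$ has order at most $2m$, and its coefficients vanish in $B_{2\rho}$. Integrating by parts, we see that \eqref{HF} is bounded in absolute value by $C\|\psi\|^2_{H^m(\Om\setminus B_{2\rho})}$.

Now let $\eta$ be smooth, $0\le\eta\le1$, with $\eta=0$ in $B_\rho$ and $\eta=1$ outside $B_{2\rho}$. Caccioppoli's inequality for $\psi\in H^m_0(\Om)$ gives
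$$\|\psi\|^2_{H^m(\Om\setminus B_{2\rho})}\le C\big(\re\langle A\psi,\eta^{2m}\psi\rangle+\|\psi\|^2\big)=C\Big(\int_\Om(q_z-\la)\eta^{2m}|\psi|^2+1\Big).$$
The right side is bounded when $\la\ge0$. This proves \eqref{vir}.

Thus $g=\la/z$ satisfies $|g'|\le K/z^2$ wherever $g\ge0$. If $\la(z_1)>K$ for some $z_1$, then $g(z)\ge g(z_1)-K/z_1>0$ for all $z\ge z_1$. So $g$ has a limit $\La^{(k)}>0$, and $|g(z)-\La^{(k)}|\le K/z$ for $z\ge z_1$. Since $z_1$ may be any point where $\la>K$, we obtain (b).

Finally, $z^{-1}\BB_z$ is unitarily equivalent to the Dirichlet realization of $-A+q$ in $\Om_z=z^{1/2m}\Om$, and these domains exhaust $\ren$. By the min--max principle, the ordered eigenvalues $\mu_0(z)\ge\mu_1(z)\ge\dots$ of $\BB_z$ satisfy
\begin{equation}\label{mm}
\mu_j(z)\le\La_jz,\qquad \mu_j(z)/z\to\La_j\quad(z\to\infty).
\end{equation}
Given $\La>0$ and a small $\delta>0$, it follows that for all large $z$ exactly $\dim\ker(\BB-\La)$ of the numbers $\la_k(z)/z$ lie in $[\La-\delta,\La+\delta]$, and that they tend to $\La$. By continuity they belong to the same branches for all large $z$. These are the branches with $\La^{(k)}=\La$. \qed

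\subsection{Proof of Lemma \ref{L2}}
Let $\mathcal C$ be a small circle about $\La$ which separates it from the rest of the spectrum of $\BB$, and on which $|\arg w|<\pi-\theta$. For fixed $w\in\mathcal C$, the operators $q_z(wz+A)^{-1}$ in $L^2(\ren)$ are compact and holomorphic in $z$ near $\Sigma$. Those with the same $\arg z$ are unitarily equivalent, by dilation. Hence the set where
\begin{equation}\label{BS}
I-q_z(wz+A)^{-1}
\end{equation}
fails to be invertible is a union of rays. It does not contain $z=1$, so by the analytic Fredholm theorem it is discrete. It is therefore empty.

Write $z=s\zeta$ with $s=|z|$. Then $wz-\BB_z$ is unitarily equivalent to $s(w\zeta+A_s-q_\zeta)$, where $A_s$ is the Dirichlet realization of $A$ in $\Om_s$. Let $R_s=(w\zeta+A_s)^{-1}$, extended by zero, and let $R=(w\zeta+A)^{-1}$ in $\ren$. The parameters $(w,\zeta)$ range over a compact set, and these operators are uniformly bounded from $L^2(\ren)$ to $H^m(\ren)$.

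Suppose that $s_n\to\infty$, that $(w_n,\zeta_n)\to(w,\zeta)$, and that $f_n\rightharpoonup f$ in $L^2$. Passing to the limit in the weak formulation shows that both $R_{s_n}f_n$ and $Rf_n$, taken at $(w_n,\zeta_n)$, converge weakly in $H^m$ to $Rf$. Multiplication by $q_\zeta$ is compact from $H^m$ to $L^2$, and is norm continuous in $\zeta$. Consequently $\|q_\zeta(R_s-R)\|\to0$ as $s\to\infty$, uniformly in $(w,\zeta)$.

By the invertibility of \eqref{BS}, the operators $I-q_\zeta R_s$ have uniformly bounded inverses for large $s$. Thus $\|(wz-\BB_z)^{-1}\|\le C/|z|$, and
$$P(z)=\frac z{2\pi i}\oint_{\mathcal C}(wz-\BB_z)^{-1}dw$$
has the required bounds. Its range for real $z$ was identified at the end of the proof of Lemma \ref{L1}. \qed

\subsection{Proof of Lemma \ref{L3}}
This is a classical type of minimum modulus estimate. For $z_1>0$ large, $g(\xi)=G(z_1+\xi^{2\theta/\pi})$ is bounded and holomorphic in $\re\xi>0$. We may assume $|g|\le1$. Factor $g=bh$, where $b$ is a Blaschke product and $h$ has no zeros, $|h|\le1$. The zeros $\alpha$ of $b$ satisfy $\sum\re\alpha/(1+|\alpha|^2)<\infty$. For real $\xi\ge1$, Harnack's inequality gives $-\log|h(\xi)|\le C\xi$, while
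$$-\log|b(\xi)|=\frac12\sum_\alpha\log\Big(1+\frac{4\xi\re\alpha}{|\xi-\alpha|^2}\Big).$$

If $|\xi-\alpha|\ge\xi/2$, then $1+|\alpha|^2\le13|\xi-\alpha|^2$, so these zeros contribute $O(\xi)$ in total. By the Blaschke condition there are only $O(\xi)$ other zeros. Fix $\beta>0$ with $(1+\beta)\frac{\pi}{2\theta}<\kappa$. If $\xi$ is at distance at least $e^{-\xi^\beta}$ from all zeros, each of the latter zeros contributes $O(\xi^\beta)$, and so $-\log|g(\xi)|\le C\xi^{1+\beta}$. The excluded points of $[X,2X]$ have measure $O(Xe^{-X^\beta})$. Returning to $z$, and then to $\e$, gives the lemma. \qed

\section{The model problem: limit operator and stable data}\label{S3}

In this section $q$ is given by \eqref{reg} and $c>c_{\rm H}$. For a real normalized spherical harmonic $Y$, let $L^2_Y$ be the space of square integrable functions of the form $f(r)Y(\sigma)$, where $x=r\sigma$.

\subsection{Spectral properties of the limit operator}
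Eigenfunctions of $\BB$ with positive eigenvalues decay exponentially \cite[Proposition 3.1]{GK}. By elliptic regularity, so do their derivatives.

\begin{proposition}\label{P1}
{\rm (i)} Let $Y$ have degree $\ell$. If $c>h_\ell$, then $\BB$ has infinitely many positive eigenvalues in $L^2_Y$. If $c\le h_\ell$, then $A\ge c|x|^{-2m}$ in $L^2_Y$ in the sense of forms.

{\rm (ii)} Every radial eigenfunction $U$ of $\BB$ with positive eigenvalue satisfies
$$U(0)\ne0\qquad\text{and}\qquad\int_{\ren}U\ne0 .$$

{\rm (iii)} The eigenvalue $\La_0$ is simple, and its eigenfunction $U_0$ is radial.
\end{proposition}

The proof rests on the following lemma. Frank, Lenzmann and Silvestre \cite{FLS} obtained a statement of this kind for the fractional Laplacian, by a different method.

\begin{lemma}\label{L4}
Let $d\ge2$ and $0<R\le\infty$. Let $Q(|y|)$ be bounded and real analytic in $\mathbb R^d$, with $Q'(r)<0$ for $r>0$. If $R=\infty$, assume also that $Q(\infty)<0$. Then every real radial solution $\phi\not\equiv0$ of
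$$(-\Delta)^m\phi=Q\phi,\qquad\phi\in H^m_0(B_R),\qquad B_R\subset\mathbb R^d,$$
satisfies $\phi(0)\neq0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P1}]
(i) For $u=r^{m-N/2}g(\log r)Y$ with $g\in C_0^\infty(\mathbb R)$, one has the known formulas (cf.\ \cite{Ya})
$$\int\frac{|u|^2}{|x|^{2m}}=\int|\hat g|^2d\xi,\qquad \langle Au,u\rangle=\int p_\ell(\xi)|\hat g|^2d\xi,$$
where $\hat g$ is the unitary Fourier transform and
$$p_\ell(\xi)=\prod_{k=0}^{m-1}\Big[\xi^2+\Big(\ell+\frac N2-m+2k\Big)^2\Big].$$
They follow by iterating $-\Delta(r^\gamma Y)=(\ell-\gamma)(\gamma+\ell+N-2)r^{\gamma-2}Y$. Since $N>2m$, such $u$ are dense in $H^m\cap L^2_Y$. As $\min p_\ell=h_\ell$, the case $c\le h_\ell$ follows.

If $c>h_\ell$, some such $u$ has $\langle Au,u\rangle<c\int|x|^{-2m}|u|^2$. The form of $\BB$ is then positive on $u(\cdot/T)$ for all large $T$. Infinitely many of these functions have disjoint supports, which gives infinitely many positive eigenvalues.

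(ii) Let $\BB U=\La U$ with $\La>0$. Lemma \ref{L4}, with $Q=q-\La$, gives $U(0)\ne0$. For the mean we use the fact that the Fourier transform maps the eigenvalue problem to itself, much as it does for prolate spheroidal functions \cite{SP}. Put $W=qU$, so that
$$(A+\La)U=W,\qquad(1+|y|^{2m})W=cU.$$
With $\hat U(\xi)=\int e^{-iy\cdot\xi}U\,dy$, these equations become
$$(\La+|\xi|^{2m})\hat U=\hat W,\qquad (1+A_\xi)\hat W=c\,\hat U=\frac{c\,\hat W}{\La+|\xi|^{2m}}.$$
Hence $\widetilde U(y)=\hat W(\La^{1/2m}y)$ solves $(A+\La)\widetilde U=q\widetilde U$. It is real, radial, nonzero and in $L^2$, so it is again an eigenfunction of $\BB$. By what we have just proved,
$$0\ne\widetilde U(0)=\hat W(0)=\La\int_{\ren}U.$$

(iii) The top eigenspace is spanned by functions $f(r)Y$. If $Y$ had degree $\ell\ge1$, replacing it by a constant would strictly increase the Rayleigh quotient of $\BB$, because $p_0<p_\ell$. So this eigenspace consists of radial functions. By (ii) it is one-dimensional.
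\end{proof}

\subsection{Proof of Lemma \ref{L4}}
We use a Budan--Fourier count of sign changes, a standard tool for two-term differential equations \cite{El}. Put
$$v_{2j}=\Delta^j\phi,\qquad v_{2j+1}=r^{d-1}v_{2j}'.$$
These functions are analytic in $r$, also at $0$ and at a finite $R$. For $r>0$, $v_i'$ is a positive multiple of $v_{i+1}$, and $v_{2m}=(-1)^mQv_0$. In particular none of $v_0,\dots,v_{2m}$ vanishes identically. We consider only points $r$ at which all of them are nonzero. Let $S(r)$ be the number of sign changes in $v_0(r),\dots,v_{2m}(r)$.

Let $Z(f)$ count the zeros of $f$ in $(a,b)$, with multiplicity. By Rolle's theorem,
$$Z(v_i)\le Z(v_{i+1})+\mathbf 1_{\{v_i(a)v_{i+1}(a)<0\}}-\mathbf 1_{\{v_i(b)v_{i+1}(b)<0\}}.$$
Summing over $i<2m$ and using $Z(v_{2m})=Z(Q)+Z(v_0)$, we get
\begin{equation}\label{BF}
S(b)\le S(a)+Z(Q),\qquad\text{where } Z(Q)\le1.
\end{equation}

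Suppose that $\phi(0)=0$. Then the $m+1$ functions $v_0,v_1,v_3,\dots,v_{2m-1}$ vanish at $0$. For each of them, $v_iv_{i+1}>0$ at small $a>0$. Hence $S(a)\le m-1$. If $Q(a)<0$, then $Z(Q)=0$. If $Q(a)>0$, then $v_0v_{2m}$ has the sign $(-1)^m$ at $a$, so $S(a)\equiv m\pmod 2$ and $S(a)\le m-2$. In either case \eqref{BF} gives
\begin{equation}\label{Sb}
S(b)\le m-1\qquad\text{for all } b\in(0,R).
\end{equation}

If $R<\infty$, then $v_0,\dots,v_{m-1}$ vanish at $R$. So $v_iv_{i+1}<0$ just to the left of $R$ for $i<m$, and $S\ge m$ there. This contradicts \eqref{Sb}.

If $R=\infty$, fix $b_0$ with $Q(b_0)<0$. Let $\phi_T$ solve the equation in the shell $b_0<|y|<T$, with the Dirichlet data of $\phi$ on the inner sphere and zero data on the outer one. Since $Q\le Q(b_0)<0$, this problem is coercive, uniformly in $T$. So $\phi_T$ is unique and radial, and in the shell
$$\|\phi_T-\phi\|_{H^m}\le C\|\phi\|_{H^m(|y|>T-1)}\to0\qquad(T\to\infty).$$
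Hence $\phi_T\to\phi$ locally with all derivatives. Fix $b>b_0$. For large $T$, the functions $\phi_T$ and $\phi$ have the same $S(b)$. Apply \eqref{BF} to $\phi_T$ between $b$ and a point just to the left of $T$. As $Q$ has no zeros there, $S(b)\ge m$. This again contradicts \eqref{Sb}. \qed

\subsection{Nonexistence theorem for data not vanishing at the origin}
Normalize $U_0$ in $L^2(\ren)$, and put $M_0=\int U_0\ne0$.

\begin{theorem}\label{T2}
Let $u_0\in L^2(\Om)$, and suppose that its mean value over $B_r$ tends to $\delta_0\ne0$ as $r\to0$. This holds, for instance, if $u_0$ is continuous at $0$ with $u_0(0)\ne0$. Then $\La(u_0)=\La_0$ and, for every $t>0$,
$$e^{-\La_0t/\e^{2m}}u_\e(x,t)=\delta_0M_0\,U_0(x/\e)+o(\e^{N/2})\quad\text{in }L^2(\Om)\text{ as }\e\to0.$$
In particular, $\|u_\e(t)\|\sim|\delta_0M_0|\,\e^{N/2}e^{\La_0t/\e^{2m}}$.
\end{theorem}

\begin{proof}
We use the approximate eigenfunction of \cite[Lemma 2.1]{GK}. Let $\chi\in C_0^\infty(\Om)$ equal $1$ near $0$, and put $V=\e^{-N/2}\chi(x)U_0(x/\e)$. Then $\|V\|-1$ and $\|(\BB_z-\La_0z)V\|$ are $O(\e^\infty)$. By \eqref{mm}, $\mu_1(z)\le\La_1z$, and $\La_1<\La_0$. The spectral theorem now shows that $\mu_0(z)=\La_0z+O(\e^\infty)$, with a normalized eigenfunction $\psi=V+O(\e^\infty)$ in $L^2$.

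Extend $u_0$ by zero, and let $\bar u(r)$ be its mean value over $B_r$. This is a bounded function of $r$. By dominated convergence,
$$\e^{-N}\int u_0(x)U_0(x/\e)\,dx=-\int_0^\infty\bar u(\e r)\,|B_r|\,U_0'(r)\,dr\to\delta_0M_0.$$
Thus $\langle u_0,\psi\rangle=\e^{N/2}(\delta_0M_0+o(1))$. All other terms of \eqref{exp} together have norm at most $e^{\La_1zt}\|u_0\|$.
\end{proof}

The same computation shows that the set $E$ in Theorem \ref{T1} is needed. Following \cite[\S4]{GK}, take oscillating data $u_0=\cos(\tau\log|x|)$. Then
$$\langle u_0,\psi\rangle=\e^{N/2}\Big[\re\Big(\e^{i\tau}\int|y|^{i\tau}U_0\,dy\Big)+o(1)\Big].$$
For small $\tau>0$ the integral is nonzero, since $M_0\ne0$. Hence $\La(u_0)=\La_0$, but $\langle u_0,\psi\rangle$ vanishes along a sequence $\e\to0$. Along this sequence $\|u_\e(t)\|\le e^{\La_1zt}\|u_0\|$.

\subsection{On stable data in a ball}

\begin{theorem}\label{T3}
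Let $\Om=B_1$. Then $u_0\in L^2(\Om)$ is stable if and only if it is orthogonal to $L^2_Y$ for every harmonic $Y$ whose degree $\ell$ satisfies $h_\ell<c$. In that case $u_\e(t)$ converges in $L^2(\Om)$ as $\e\to0$, for every $t>0$. Moreover, every nonzero nonnegative finite measure blows up.
\end{theorem}

\begin{proof}
Each $L^2_Y$ reduces every $\BB_z$, so we may choose the branches within these spaces. An eigenfunction in $L^2_Y$ has the form $r^\ell\phi(r)Y$, with $\phi$ even and analytic. The function $\phi(|y|)$ satisfies the assumptions of Lemma \ref{L4} with $d=N+2\ell$, $R=1$ and $Q=q_z-\la$. So $\phi(0)\ne0$, and every eigenvalue of $\BB_z$ in $L^2_Y$ is simple.

The branches in $L^2_Y$ therefore never cross, and they coincide with the ordered eigenvalues. If $h_\ell<c$, then Proposition \ref{P1}(i) and the analogue of \eqref{mm} in $L^2_Y$ show that \emph{all} these branches are unstable. They form a basis of $L^2_Y$. So $\La(u_0)>0$ unless $u_0\perp L^2_Y$.

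On the orthogonal sum of the remaining spaces $L^2_Y$, we have $\BB_z\le0$, and $\BB_z$ increases with $z$. There the operators $(I-\BB_z)^{-1}$ increase and lie between $0$ and $I$, so they converge strongly. The function $f(s)=e^{t(1-1/s)}$, $f(0)=0$, is continuous on $[0,1]$. Hence $e^{t\BB_z}=f\big((I-\BB_z)^{-1}\big)$ converges strongly too.

Finally, a nonzero measure $u_0\ge0$ has positive integral against some radial $h\in C_0^\infty(B_1)$. The expansion of $h$ in radial eigenfunctions converges uniformly. So $a_k\not\equiv0$ for some radial branch, and all radial branches are unstable.
\end{proof}

\section{Nonexistence in generic domains}\label{S4}

\subsection{Statement of the result}
We return to a general $q$ satisfying (A). Fix a smooth bounded domain $\Om_*$, and consider its images under $C^\infty$ embeddings $\Phi:\overline\Om_*\to\ren$ with $0\in\Phi(\Om_*)$. These embeddings form an open subset of $C^\infty(\overline\Om_*;\ren)$, hence a Baire space. The words ``open'', ``dense'' and ``residual'' refer to this space.

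\begin{theorem}\label{T4}
Assume {\rm (A)}, and suppose that $\BB$ has infinitely many positive eigenvalues, as it does for \eqref{reg} with $c>c_{\rm H}$.

{\rm (i)} For a residual set of domains, every nonzero finite measure $u_0$ blows up. In particular, so does every nonzero $u_0\in L^2(\Om)$.

{\rm (ii)} For an open dense set of domains, every nonzero nonnegative finite measure blows up.
\end{theorem}

A stable branch would have to cross infinitely many unstable ones. The theorem therefore comes from the following proposition.

\begin{proposition}\label{P2}
For a residual set of domains, all eigenvalues of $\BB_z$ are simple for all $z>0$ simultaneously.
\end{proposition}

That crossings should have codimension two is the von Neumann--Wigner rule; see Teytel \cite{Te}. The additional difficulty for $m\ge2$ is that $\pa_\nu^m\psi$ might vanish on the boundary without $\psi$ having zero Cauchy data. We exclude this by a boundary perturbation argument in the spirit of Henry \cite{He}.

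\subsection{Proof of Theorem \ref{T4}}
(i) Let $\Om$ be as in Proposition \ref{P2}. The branches never meet, so we may take $\la_j=\mu_j$. By \eqref{mm}, $\La^{(j)}=\La_j>0$ for every $j$. The eigenfunction expansion of a function in $C_0^\infty(\Om)$ converges in every $H^s(\Om)$, hence uniformly. So if $u_0\ne0$, then some $a_j(1)\ne0$, and $\La(u_0)>0$.

(ii) Keep the same $\Om$, and choose the $\psi_j$ real. Let $h$ be smooth, positive in $\Om$, and equal to $\operatorname{dist}(x,\pa\Om)^m$ near $\pa\Om$. Let $\BB_1$ be $\BB_z$ at $z=1$, and fix $b>\sup q$. Approximate $(b-\BB_1)h$ in $L^p$, $p>N$, by $g\in C_0^\infty(\Om)$. By the $W^{2m,p}$ estimate, $(b-\BB_1)^{-1}g$ is close to $h$ in $C^m(\overline\Om)$. Its eigenfunction expansion converges in every $H^s$. We thus obtain a finite sum
$$\phi=\sum_{j\le J}b_j\psi_j(1)\quad\text{with}\quad\phi>0\text{ in }\Om,\qquad\pa_\nu^m\phi\ne0\text{ everywhere on }\pa\Om.$$

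Choose $z_1>1$ with $\mu_J(z_1)>K$, where $K$ is valid for all domains near $\Om$. For all sufficiently close domains, the following three properties persist: $\mu_0,\dots,\mu_J$ are simple for $1\le z\le z_1$; $\mu_J(z_1)>K$; and the corresponding sum $\phi$ is positive. By Lemma \ref{L1}, the first two show that the branches through $\psi_0(1),\dots,\psi_J(1)$ are unstable. If $u_0\ge0$ is nonzero, then $\int\phi\,du_0>0$, so $a_j(1)\ne0$ for some $j\le J$. Hence $\La(u_0)>0$. The union of these neighbourhoods is open and dense. \qed

\subsection{Proof of Proposition \ref{P2}}
Fix a compact rectangle $\mathcal K\subset(0,\infty)\times\mathbb R$. Below, eigenfunctions are real, and their parameters $(z,\la)$ lie in $\mathcal K$. By elliptic estimates, normalized eigenfunctions on a convergent sequence of domains have, after pull-back, a subsequence converging in $C^\infty$. So the set of domains with no multiple eigenvalue in $\mathcal K$ is open. By Baire's theorem it suffices to show that this set is dense.

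Since domains with analytic boundary are dense, we start from such a domain $\Om$. Fix a component $\Gamma$ of $\pa\Om$. We use perturbations
$$\Phi_p=\mathrm{id}+\sum_{i=1}^dp_iX_i,\qquad\Om_p=\Phi_p(\Om),\qquad\Gamma_p=\Phi_p(\Gamma),$$
with smooth vector fields $X_i$ and small $p\in\mathbb R^d$. Solutions of an elliptic equation with analytic coefficients and zero Dirichlet data are analytic up to any analytic part of the boundary \cite{MN}.

\smallskip
\noindent\underline{\sc Step 1.} \emph{There are arbitrarily small perturbations, with $\Gamma_p$ analytic, for which no eigenfunction has $\pa_\nu^m\psi\equiv0$ on $\Gamma_p$.}

By min--max, the multiplicities in $\mathcal K$ are bounded by some $n_*$, for all domains inside a fixed large ball. Take $d=n_*+3$. Choose the $X_i$ polynomial near $\Gamma$, and zero both near $\pa\Om\setminus\Gamma$ and on a small ball $B_*\subset\Om$. Choose them so that their normal components on $\Gamma$ are linearly independent. This independence persists on $\Gamma_p$ for small $p$.

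For $k\ge m$, let $\mathcal Y_k\subset\mathbb R^{d+2}\times C^\infty(\overline\Om)$ be the set of all $(p,z,\la,v)$ with $v=\psi\circ\Phi_p$, where $\psi$ is an eigenfunction in $\Om_p$ such that all its derivatives of order at most $k$ vanish on $\Gamma_p$, but $\pa_\nu^{k+1}\psi\not\equiv0$ there. By analyticity, every eigenfunction with $\pa_\nu^m\psi\equiv0$ on $\Gamma_p$ occurs in some $\mathcal Y_k$.

Fix a point of $\mathcal Y_k$, with parameter $p_0$, eigenfunction $\psi$ and eigenspace $\mathcal E$. Let $\pi v$ be the orthogonal projection of $v|_{B_*}$ onto $\mathcal E|_{B_*}$ in $L^2(B_*)$. Then $\pi$ has rank at most $n_*$, and by analyticity it is injective on $\mathcal E$. We claim that any two points of $\mathcal Y_k$ near the fixed one satisfy
\begin{equation}\label{lip}
|p-p'|\le C\big(|z-z'|+|\la-\la'|+\|\pi(v-v')\|\big).
\end{equation}

If not, there are two sequences converging to the fixed point for which the bracket is $o(\delta_n)$, where $\delta_n=|p_n-p_n'|>0$. The pulled-back equation $L(p,z,\la)v=0$ has coefficients smooth in all variables. Since $\pi$ is injective on the kernel at the fixed point, for nearby parameters and all $f$ satisfying the Dirichlet conditions we have
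$$\|f\|_{H^{s+2m}}\le C_s\big(\|Lf\|_{H^s}+\|\pi f\|\big).$$
For $f=v_n-v_n'$ this gives $f=O(\delta_n)$ in every $H^s$. So along a subsequence,
$$(p_n-p_n')/\delta_n\to\dot p\ne0,\qquad (v_n-v_n')/\delta_n\to\dot v\ \text{ in }C^\infty,\qquad\pi\dot v=0.$$

Transport $\dot v$ and $X=\sum\dot p_iX_i$ to $\Om_{p_0}$ by composing with $\Phi_{p_0}^{-1}$. The limit of the difference quotients of the equation says that $\dot\psi=\dot v-X\cdot\nabla\psi$ solves $(-A+q_z-\la)\dot\psi=0$. On $\Gamma_{p_0}$, the derivatives of $\dot v$ vanish up to order $k$, and those of $X\cdot\nabla\psi$ vanish up to order $k-1\ge m-1$. Near the rest of the boundary $X=0$. Hence $\dot\psi$ satisfies the Dirichlet conditions, so $\dot\psi\in\mathcal E$.

As $X=0$ on $B_*$, we have $\pi\dot\psi=\pi\dot v=0$, and therefore $\dot\psi=0$. Then on $\Gamma_{p_0}$,
$$0=\pa_\nu^k\dot v=\pa_\nu^k(X\cdot\nabla\psi)=(X\cdot\nu)\,\pa_\nu^{k+1}\psi .$$
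The last factor is analytic and not identically zero on the connected surface $\Gamma_{p_0}$. So $X\cdot\nu\equiv0$, contrary to the linear independence. This proves \eqref{lip}.

By \eqref{lip}, the values of $p$ arising from a neighbourhood in $\mathcal Y_k$ form a Lipschitz image of a subset of $\mathbb R^{n_*+2}$. They therefore have measure zero in $\mathbb R^{n_*+3}$. Countably many such neighbourhoods cover all the $\mathcal Y_k$. So almost every small $p$ has the required property.

\smallskip
\noindent\underline{\sc Step 2.} \emph{Removal of the crossings.} Rename as $\Om$ a domain obtained in Step 1. Let $\psi_1,\psi_2$ be orthonormal eigenfunctions with the same $(z,\la)$, and put $f_a=\pa_\nu^m\psi_a$. A nontrivial linear combination of $f_1^2-f_2^2$ and $f_1f_2$ is a nonzero multiple of $g_1g_2$, where $g_1,g_2$ are the corresponding traces of a rotated pair. By Step 1 and analyticity, $g_1g_2\not\equiv0$ on $\Gamma$. So $f_1^2-f_2^2$ and $f_1f_2$ are linearly independent.

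The set of all such pairs is compact. Hence there are finitely many new smooth fields $X_1,\dots,X_d$ such that, for every pair, the vectors
\begin{equation}\label{rank}
\int_{\pa\Om}(X_i\cdot\nu)\,\big(f_1^2-f_2^2,\ f_1f_2\big)\,dS,\qquad i=1,\dots,d,
\end{equation}
span $\mathbb R^2$. By compactness again, the same is true in $\Om_p$ for all small $p$, with the transported fields.

For $n\ge2$, let $\mathcal M_n$ be the set of $(p,z,\la)$, with $p$ small and $(z,\la)\in\mathcal K$, for which $\la$ has multiplicity exactly $n$. Near a point of $\mathcal M_n$, the spectral subspace of these $n$ eigenvalues has a real orthonormal basis $\psi_1,\dots,\psi_n$ depending smoothly on $(p,z)$. Write $\BB_z\psi_a=\sum_bM_{ab}\psi_b$. At nearby points of $\mathcal M_n$ the matrix $M(p,z)$ is scalar, so
\begin{equation}\label{two}
M_{11}-M_{22}=0,\qquad M_{12}=0.
\end{equation}

At the base point, the derivative $\dot\psi_a=\pa_{p_i}\psi_a$, taken at fixed $x$, satisfies
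$$(-A+q_z-\la)\dot\psi_a=\sum_b(\pa_{p_i}M_{ab})\psi_b.$$
On the boundary, $\pa_\nu^j\dot\psi_a=0$ for $j<m-1$, and $\pa_\nu^{m-1}\dot\psi_a=-(X_i\cdot\nu)f_a$. Green's formula gives Hadamard's formula (cf.\ \cite{BL}):
$$\pa_{p_i}M_{ab}=\int_{\pa\Om_p}(X_i\cdot\nu)f_af_b\,dS.$$

By \eqref{rank}, the equations \eqref{two} locally define a submanifold of dimension $d-1$ in the space of $(p,z)$. Its projection to the space $\mathbb R^d$ of parameters $p$ has measure zero. Countably many such pieces account for all the $\mathcal M_n$. Thus, for almost every small $p$, the domain $\Om_p$ has no multiple eigenvalue in $\mathcal K$. \qed

\end{document}
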